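\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\seq}[2]{\left\langle #1 \mid #2 \right\rangle}
\newcommand{\set}[2]{\left\{ #1 \mid #2 \right\}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[A Steinhaus theorem for universally measurable sets]{A Steinhaus theorem for universally measurable sets in Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

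\begin{abstract}
We prove that if countably many translates of a universally measurable
symmetric set $A$ cover a Polish group, then $A^{4}$ is a neighborhood of the
identity, and that under the continuum hypothesis $4$ cannot be replaced by $3$.
This answers a question of Rosendal. It strengthens both Christensen's covering
theorem and Rosendal's theorem that universally measurable homomorphisms between
Polish groups are continuous.
\end{abstract}

\subjclass[2020]{03E15, 22A05, 28C10}

\maketitle

\section{Introduction}

A subset $A$ of a group $G$ is \emph{countably syndetic} if countably many left
translates of $A$ cover $G$. Suppose that $G$ is Polish and that $A$ is symmetric
and countably syndetic. If $A$ has the Baire property, then $A^{2}$ is a
neighborhood of the identity, by Pettis's theorem
\cite[Theorem 9.9]{Kechris}. The Steinhaus--Weil theorem gives the same
conclusion if $G$ is locally compact and $A$ is Haar measurable. Statements of
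this kind, with any \emph{fixed} exponent, are a basic source of automatic
continuity theorems; see \cite{RosendalSolecki}. When $G$ is not locally compact
there is no Haar measure, and the natural hypothesis is that $A$ is
\emph{universally measurable}, i.e., measurable for every Borel probability
measure.

In Section \ref{sec:null}, we give a condition under which countably many subsets
of $G$, together with all their right translates, are null for a single measure.
In Section \ref{sec:applications}, we deduce a Steinhaus theorem for universally
measurable sets in arbitrary Polish groups, and determine its exponent.

The subject begins with the following theorem of Christensen \cite{Chr71}.

($*$) If a Polish group is covered by universally measurable sets $A_{j}$,
$j<\omega$, and $U$ is a neighborhood of $1$, then for some $j$ and some finite
$F\subseteq U$, the set $\bigcup_{g\in F}gA_{j}A_{j}^{-1}g^{-1}$ is a
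neighborhood of $1$.

The difficulty in using ($*$) is that the conjugating elements have no relation
to $A_{j}$. For abelian groups they do not matter, and there Christensen
\cite{Chr72} obtained a full Steinhaus theorem for sets which are not Haar null.
Solecki \cite{Sol06} extended it to the groups which are \emph{amenable at $1$}.

($**$) If a Polish group is amenable at $1$ and $A$ is universally measurable and
not right Haar null, then $AA^{-1}$ is a neighborhood of $1$.

He also showed that ($**$) fails in some groups containing suitable free
subgroups. For arbitrary Polish groups, Rosendal \cite{Ros09,Ros10} proved the
following.

($*{*}*$) If $A$ is universally measurable, symmetric, countably syndetic and
contains $1$, then $A^{n}$ is a neighborhood of $1$ for some $n$, which depends
on $A$.

He asked in \cite{Ros09} whether $n$ can be chosen independently of $A$. A
positive answer would imply that universally measurable homomorphisms between
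Polish groups are continuous, which was a long-standing problem originating in
Christensen's work. Rosendal later solved that problem \cite{Ros19}, and Banakh
\cite{Banakh} extended the solution to \v{C}ech-complete groups. Rosendal's proof
shows that for homomorphisms the conclusion of ($*$) already implies continuity.
It takes place in the target group, and does not bound $n$. As far as we know, no
bound was available for general Polish groups.

We prove that the conjugating elements can be taken from the set itself. This
has the following consequences, of which the first two hold in every completely
metrizable group.
\begin{enumerate}
\item In every countable cover by universally measurable sets there is a set $A$
for which $A^{-1}AA^{-1}A$ and $AA^{-1}AA^{-1}$ are neighborhoods of $1$
(Theorem \ref{thm:cover}). In particular, $n=4$ always works in ($*{*}*$).
\item If $A$ is universally measurable and not right Haar null, then
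$A^{-1}AA^{-1}A$ is a neighborhood of $1$ (Theorem \ref{thm:haar}). So ($**$)
holds without amenability, with four factors in place of two.
\item Under the continuum hypothesis or Martin's axiom, there is a Polish group
in which $n=3$ does not work (Theorem \ref{thm:sharp}).
\end{enumerate}
We do not use ($*$), ($**$), ($*{*}*$) or \cite{Ros19}. Thus we also get a
short new solution of Christensen's problem, which applies to approximate
homomorphisms as well (Corollary \ref{cor:approximate}).

The method resembles the criterion of Kaplan and Miller for embedding
$\mathbb{E}_{0}$ \cite[Section 2]{KM}. They build a Cantor scheme from the ordered
products of a sequence of group elements. Each new element has two ingredients:
one that escapes from a prescribed bounded set, and a correction that returns a
positive part of what has been built to the region under control. Christensen's
proof of ($*$) also uses ordered products, and we take from it the coin tossing
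measure on the scheme and the device of changing one coordinate of a point in a
set of positive measure. But it has no correction step, and the uncontrolled
conjugating elements in ($*$) are its partial products. We add such a step. In
\cite{KM}, positivity refers to an ideal defined from finite covers, and the
corrections come from this ideal. Here a positive part is a majority of the
partial products, and a correction is supplied, whenever one is needed, by the
tail of the very product being constructed.

\section{A sufficient condition for being null}\label{sec:null}

\subsection{Preliminaries}

Unless stated otherwise, $G$ is a completely metrizable topological group, not
necessarily separable, and $d$ is a complete compatible metric on $G$. We do not
assume that $d$ is invariant, and neighborhoods need not be open. We write
$\lambda$ for the completed coin tossing measure on $2^{\omega}$. For
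$s\in2^{<\omega}$, we let $N_{s}=\set{x\in2^{\omega}}{s\subseteq x}$.

\begin{defn}
A subset of a metrizable space is \emph{universally measurable} if it is
measurable with respect to the completion of every Radon probability measure.
(On a Polish space, every Borel probability measure is Radon.)
\end{defn}

We need two standard facts.

\begin{fact}\label{fac:um}
The universally measurable sets form a $\sigma$-algebra containing the Borel
sets, and their preimages under continuous maps are universally measurable. In
particular, translates and inverses of universally measurable subsets of $G$ are
universally measurable.
\end{fact}

\begin{fact}[Lebesgue density]\label{fac:density}
If $C\subseteq2^{\omega}$ is measurable and $\lambda(C)>0$, then
$\lambda(C\cap N_{s})>\frac{3}{4}\lambda(N_{s})$ for some $s\in2^{<\omega}$.
\end{fact}

\begin{defn}
Given $\gamma_{0},\ldots,\gamma_{n-1}\in G$ and $t\in2^{n}$, let
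$\pi_{t}=\gamma_{0}^{t(0)}\cdots\gamma_{n-1}^{t(n-1)}$, where
$\pi_{\emptyset}=1$. A sequence $\seq{\gamma_{n}}{n<\omega}$ is a \emph{scheme}
if for all $n<\omega$,
\begin{equation}\label{eq:small}
\forall t\in2^{n}\quad d(\pi_{t}\gamma_{n},\pi_{t})<2^{-n}.
\end{equation}
The \emph{limit map} of a scheme is the map $\phi\colon2^{\omega}\to G$ given by
$\phi(x)=\lim_{n}\pi_{x\res n}$.
\end{defn}

\begin{rem}\label{rem:scheme}
Once $\gamma_{0},\ldots,\gamma_{n-1}$ are given, the elements $\gamma_{n}$
satisfying \eqref{eq:small} form an open neighborhood of $1$. By
\eqref{eq:small} the limit defining $\phi$ exists uniformly in $x$, so $\phi$ is
continuous. Since left multiplication is continuous, for all $t\in2^{n}$ and
$z\in2^{\omega}$ we have
\begin{equation}\label{eq:tail}
\phi(t\cat z)=\pi_{t}\cdot\phi(0^{n}\cat z).
\end{equation}
\end{rem}

\begin{defn}
A set $A\subseteq G$ is \emph{wide} if there is a finite set $F\subseteq A$ such
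that $\bigcup_{a\in F}a^{-1}AA^{-1}a$ is a neighborhood of $1$.
\end{defn}

\begin{rem}\label{rem:wide}
If $A$ is wide, then $A^{-1}AA^{-1}A$ is a neighborhood of $1$. The empty set is
not wide. For $g,b\in G$, replacing $A$ by $gAb$ and $F$ by $gFb$ conjugates the
union in the definition by $b$. So $A$ is wide iff $gAb$ is.
\end{rem}

\subsection{The correction theorem}

Our analogue of the corrections of \cite{KM} is the following.

\begin{defn}
Suppose that $\gamma_{0},\ldots,\gamma_{n-1}\in G$, $s\in2^{\leq n}$ and
$A\subseteq G$. We say that $u\in G$ \emph{returns $s$ to $A$ at stage $n$} if
$\pi_{t}u\in A$ for more than half of the sequences $t\in2^{n}$ which extend $s$.
\end{defn}

Note that this depends only on the first $n$ terms of a scheme. The next
proposition explains how a correction is used, and the one after it explains
where corrections come from.

\begin{prop}\label{prop:escape}
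Suppose that $A\subseteq G$ is not wide, $\Delta\subseteq G$ is finite, $u\in G$
and $\Delta u\subseteq A$. Then every neighborhood $V$ of $1$ contains an element
$\gamma$ such that $g\gamma g^{-1}\notin AA^{-1}$ for all $g\in\Delta$.
\end{prop}

\begin{proof}
The set $\Delta u$ is a finite subset of $A$ and $u^{-1}Vu$ is a neighborhood of
$1$, so there is some
\[
h\in u^{-1}Vu\setminus\bigcup_{a\in\Delta u}a^{-1}AA^{-1}a.
\]
Let $\gamma=uhu^{-1}\in V$. If $g\in\Delta$ and $a=gu$, then
$g\gamma g^{-1}=aha^{-1}\notin AA^{-1}$.
\end{proof}

\begin{prop}\label{prop:return}
Suppose that $\seq{\gamma_{n}}{n<\omega}$ is a scheme with limit map $\phi$,
$A\subseteq G$, $b\in G$, $s\in2^{<\omega}$, and $C\subseteq\phi^{-1}(Ab)$ is a
measurable set with $\lambda(C\cap N_{s})>\frac{3}{4}\lambda(N_{s})$. Let
$n\geq|s|$ and $S=\set{t\in2^{n}}{s\subseteq t}$. Then:
\begin{enumerate}
\item Some element of $G$ returns $s$ to $A$ at stage $n$.
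\item If $T\subseteq S$ and $|T|>|S|/2$, then
$\pi_{t}\gamma_{n}\pi_{t}^{-1}\in AA^{-1}$ for some $t\in T$.
\end{enumerate}
\end{prop}

\begin{proof}
For $t\in2^{<\omega}$, let $C_{t}=\set{z\in2^{\omega}}{t\cat z\in C}$. These sets
are measurable, and the hypothesis on $C$ says that
\begin{equation}\label{eq:average}
\sum_{t\in S}\lambda(C_{t})>\tfrac{3}{4}|S|.
\end{equation}

(1) The left hand side of \eqref{eq:average} is the integral of the function
$z\mapsto|\set{t\in S}{z\in C_{t}}|$. So some $z$ belongs to $C_{t}$ for more
than three quarters of the $t\in S$. Let $u=\phi(0^{n}\cat z)b^{-1}$. For each
such $t$, \eqref{eq:tail} gives $\pi_{t}u=\phi(t\cat z)b^{-1}\in A$.

(2) For $t\in S$, let $D_{t}=C_{t\cat0}\cap C_{t\cat1}$. Then
\[
1-\lambda(D_{t})\leq\left(1-\lambda(C_{t\cat0})\right)
+\left(1-\lambda(C_{t\cat1})\right)=2\left(1-\lambda(C_{t})\right),
\]
so $\sum_{t\in S}(1-\lambda(D_{t}))<|S|/2$ by \eqref{eq:average}. Hence fewer
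than half of the sets $D_{t}$ are empty, and we can choose $t\in T$ and
$z\in D_{t}$. Let $\tau=\phi(0^{n+1}\cat z)$. By \eqref{eq:tail}, both
$\pi_{t}\tau=\phi(t\cat0\cat z)$ and $\pi_{t}\gamma_{n}\tau=\phi(t\cat1\cat z)$
belong to $Ab$. Therefore
\[
\pi_{t}\gamma_{n}\pi_{t}^{-1}=(\pi_{t}\gamma_{n}\tau)(\pi_{t}\tau)^{-1}
\in(Ab)(Ab)^{-1}=AA^{-1}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\seq{A_{j}}{j<\omega}$ is a sequence of subsets of $G$, none of
which is wide. Then there is a continuous map $\phi\colon2^{\omega}\to G$ such
that for all $j<\omega$ and all $b\in G$, the set $\phi^{-1}(A_{j}b)$ contains no
measurable set of positive measure.
\end{thm}

\begin{proof}
Fix a list $\seq{(s_{n},j_{n})}{n<\omega}$ of all the pairs in
$2^{<\omega}\times\omega$, with repetitions allowed, such that $|s_{n}|\leq n$
for all $n$. We define a scheme by recursion. Suppose that
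$\gamma_{0},\ldots,\gamma_{n-1}$ have been chosen.

\emph{Case 1.} No element returns $s_{n}$ to $A_{j_{n}}$ at stage $n$. Let
$\gamma_{n}=1$.

\emph{Case 2.} Some element does. Choose such an element $u_{n}$, and let
\[
T_{n}=\set{t\in2^{n}}{s_{n}\subseteq t\text{ and }\pi_{t}u_{n}\in A_{j_{n}}}.
\]
By Remark \ref{rem:scheme} and Proposition \ref{prop:escape}, applied to
$\Delta=\set{\pi_{t}}{t\in T_{n}}$, we can choose $\gamma_{n}$ satisfying
\eqref{eq:small} such that
\begin{equation}\label{eq:escape}
\forall t\in T_{n}\quad\pi_{t}\gamma_{n}\pi_{t}^{-1}\notin A_{j_{n}}A_{j_{n}}^{-1}.
\end{equation}

Let $\phi$ be the limit map of the resulting scheme. Assume that for some $j$ and
$b$ there is a measurable set $C\subseteq\phi^{-1}(A_{j}b)$ of positive measure.
Take $s$ as in Fact \ref{fac:density}, and take $n$ with $(s_{n},j_{n})=(s,j)$.
By Proposition \ref{prop:return} (1), some element returns $s$ to $A_{j}$ at
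stage $n$. This element was found using the whole scheme, but its existence is a
statement about $\gamma_{0},\ldots,\gamma_{n-1}$ alone. So Case 2 occurred at
stage $n$, possibly with a different element $u_{n}$. The set $T_{n}$ contains
more than half of the extensions of $s$ of length $n$. Now Proposition
\ref{prop:return} (2), with $T=T_{n}$, contradicts \eqref{eq:escape}.
\end{proof}

Theorem \ref{thm:main} makes no assumption of measurability. With that
assumption, we can treat the two sides of the group at once.

\begin{thm}\label{thm:main2}
Suppose that $\seq{A_{j}}{j<\omega}$ is a sequence of universally measurable
subsets of $G$, and that for each $j$, at least one of $A_{j}$ and $A_{j}^{-1}$
is not wide. Then $\bigcup_{j<\omega}A_{j}$ is null for some Radon probability
measure on $G$.
\end{thm}

\begin{proof}
Let $J$ be the set of $j$ such that $A_{j}$ is not wide. Let $\phi$ be the map
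given by Theorem \ref{thm:main} for the sets $A_{j}$ with $j\in J$, and let
$\psi$ be the map given for the sets $A_{j}^{-1}$ with $j\notin J$. (Pad the two
lists with empty sets if necessary.) Define
$\chi\colon2^{\omega}\times2^{\omega}\to G$ by $\chi(x,y)=\phi(x)\psi(y)^{-1}$.
By Fact \ref{fac:um}, each $\chi^{-1}(A_{j})$ is measurable, and so are all its
sections.

If $j\in J$, then for every $y$ the section
$\set{x}{\chi(x,y)\in A_{j}}=\phi^{-1}(A_{j}\psi(y))$ is null. If $j\notin J$,
then for every $x$ the section
$\set{y}{\chi(x,y)\in A_{j}}=\psi^{-1}(A_{j}^{-1}\phi(x))$ is null. In both cases
$\chi^{-1}(A_{j})$ is null by Fubini's theorem. So the image of
$\lambda\times\lambda$ under $\chi$ is as required.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Application to countable covers}

\begin{thm}\label{thm:cover}
Suppose that $G=\bigcup_{j<\omega}A_{j}$, where each $A_{j}$ is universally
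measurable. Then for some $j$, both $A_{j}$ and $A_{j}^{-1}$ are wide. In
particular, $A_{j}^{-1}A_{j}A_{j}^{-1}A_{j}$ and $A_{j}A_{j}^{-1}A_{j}A_{j}^{-1}$
are neighborhoods of $1$.
\end{thm}

\begin{proof}
Otherwise $G$ would be null for a probability measure, by Theorem
\ref{thm:main2}. The last sentence follows from Remark \ref{rem:wide}.
\end{proof}

We can now answer Rosendal's question. The translates may even be taken on both
sides.

\begin{cor}\label{cor:steinhaus}
Suppose that $A\subseteq G$ is universally measurable and that countably many
sets of the form $gAb$, with $g,b\in G$, cover $G$. Then $A^{-1}AA^{-1}A$ and
$AA^{-1}AA^{-1}$ are neighborhoods of $1$. In particular, if $A$ is universally
measurable, symmetric and countably syndetic, then $A^{4}$ is a neighborhood of
$1$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:cover} there are $g$ and $b$ such that $gAb$ and
$b^{-1}A^{-1}g^{-1}$ are wide. By Remark \ref{rem:wide}, so are $A$ and $A^{-1}$.
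\end{proof}

\begin{rem}
Theorem \ref{thm:cover} contains Christensen's theorem ($*$). Suppose that $G$ is
Polish and $U$ is an open neighborhood of $1$. Apply the theorem to the cover by
the sets $A_{j}\cap U^{-1}c$, where $c$ ranges over a countable dense set. Let
$B=A_{j}\cap U^{-1}c$ be wide, as witnessed by $F\subseteq B$. Then
$cF^{-1}\subseteq U$, and $\bigcup_{g\in cF^{-1}}gA_{j}A_{j}^{-1}g^{-1}$ contains
the neighborhood $c\left(\bigcup_{a\in F}a^{-1}BB^{-1}a\right)c^{-1}$.
\end{rem}

\subsection{Application to Haar null sets}

\begin{defn}
A universally measurable set $A\subseteq G$ is \emph{right Haar null} if there is
a Radon probability measure $\mu$ on $G$ with $\mu(Ab)=0$ for all $b\in G$. It is
\emph{Haar null} if there is such a measure with $\mu(gAb)=0$ for all $g,b\in G$.
\end{defn}

\begin{thm}\label{thm:haar}
If $A\subseteq G$ is universally measurable and not right Haar null, then $A$ is
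wide. In particular, $A^{-1}AA^{-1}A$ and $(AA^{-1})^{3}$ are neighborhoods of
$1$.
\end{thm}

\begin{proof}
Suppose that $A$ is not wide, and let $\phi$ be given by Theorem \ref{thm:main}
for the constant sequence $A$. Each $\phi^{-1}(Ab)$ is measurable, and hence
null. So the image of $\lambda$ under $\phi$ shows that $A$ is right Haar null.
For the last sentence, note that if $a\in A$ then $(AA^{-1})^{3}$ contains
$a(A^{-1}AA^{-1}A)a^{-1}$.
\end{proof}

\begin{problem}
In Theorem \ref{thm:haar}, must $(AA^{-1})^{2}$ be a neighborhood of $1$?
\end{problem}

We also get a perfect set dichotomy, by means of the following theorem.

\begin{fact}[\cite{Mycielski}]\label{fac:mycielski}
If $R\subseteq2^{\omega}\times2^{\omega}$ is null, then there is a Cantor set
$P\subseteq2^{\omega}$ such that $(x,y)\notin R$ for all distinct $x,y\in P$.
\end{fact}

\begin{cor}
Suppose that $A\subseteq G$ is universally measurable and $1\in A$. Then either
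$A^{-1}AA^{-1}A$ is a neighborhood of $1$, or there is a Cantor set
$Q\subseteq G$ such that $xy^{-1}\notin A$ for all distinct $x,y\in Q$. In
particular, a universally measurable subgroup of index less than
$2^{\aleph_{0}}$ is open.
\end{cor}

\begin{proof}
If the first alternative fails, then $A$ is not wide. Let $\phi$ be given by
Theorem \ref{thm:main}. The set $R=\set{(x,y)}{\phi(x)\phi(y)^{-1}\in A}$ is
measurable and its sections $\phi^{-1}(A\phi(y))$ are null, so $R$ is null. Take
$P$ as in Fact \ref{fac:mycielski}. As $1\in A$, the map $\phi$ is injective on
$P$, and $Q=\phi[P]$ is as required.
\end{proof}

\begin{example}
Theorem \ref{thm:haar} fails for sets which are merely not Haar null, whatever
the number of factors. (For the difference between one-sided and two-sided
notions in products of countable groups, see \cite{Sol05}.) Let $S$ be the
discrete group of finitely supported permutations of $\omega$, and let $S_{0}$ be
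the stabilizer of $0$. Then $H=S_{0}^{\omega}$ is a closed subgroup of
$G=S^{\omega}$ which is not open. A finite subset of $S$ has a common fixed
point, so it lies in a conjugate of $S_{0}$. A compact subset of $G$ is contained
in a product of finite sets, so it lies in a conjugate of $H$. Since every Radon
probability measure gives positive measure to some compact set, $H$ is not Haar
null.
\end{example}

\subsection{Application to approximate homomorphisms}

Because the exponent is fixed, automatic continuity takes a quantitative form.

\begin{cor}\label{cor:approximate}
Suppose that $H$ is a group with a separable left invariant pseudometric $\rho$,
and that $\theta\colon G\to H$ is a map under which preimages of $\rho$-open sets
are universally measurable. Suppose that $\varepsilon\geq0$ and
$\rho(\theta(xy),\theta(x)\theta(y))\leq\varepsilon$ for all $x,y\in G$. Then for
every $\delta>0$, we have $\rho(\theta(x),1)\leq3\varepsilon+\delta$ for all $x$
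in some neighborhood of $1$.
\end{cor}

\begin{proof}
Cover $H$ by countably many open sets of diameter at most $\delta/2$. By Theorem
\ref{thm:cover}, the preimage $A$ of one of them is such that $(A^{-1}A)^{2}$ is
a neighborhood of $1$. If $a,a'\in A$ and $x=a^{-1}a'$, then
\[
\rho(\theta(x),1)=\rho(\theta(a)\theta(x),\theta(a))
\leq\varepsilon+\rho(\theta(a'),\theta(a))\leq\varepsilon+\delta/2.
\]
So for $x,y\in A^{-1}A$, left invariance gives
\[
\rho(\theta(xy),1)\leq\varepsilon+\rho(\theta(x)\theta(y),1)
\leq\varepsilon+\rho(\theta(y),1)+\rho(\theta(x),1)\leq3\varepsilon+\delta.\qedhere
\]
\end{proof}

Every Polish group has a compatible left invariant metric, so the case
$\varepsilon=0$ recovers Rosendal's theorem \cite{Ros19} that universally
measurable homomorphisms between Polish groups are continuous.

\subsection{The exponent}

It remains to show that Corollary \ref{cor:steinhaus} cannot be improved.

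\begin{defn}
A \emph{medial measure} is a finitely additive probability measure $\m$ on the
power set of $\omega$ which vanishes on finite sets and is universally measurable
as a function from $2^{\omega}$ to $[0,1]$.
\end{defn}

\begin{fact}
Medial measures exist under the continuum hypothesis (Mokobodzki, see
\cite{Meyer}), and more generally under Martin's axiom \cite{Normann}.
\end{fact}

The group in the next proposition is of the kind used by Solecki in \cite{Sol06}.
The partition is a simple relative of Miller's universally measurable colorings
of acyclic graphs \cite{Miller}.

\begin{prop}\label{prop:coloring}
Suppose that there is a medial measure. Then there are a Polish group $P$, a
sequence $\seq{h_{n}}{n<\omega}$ in $P\setminus\{1\}$ converging to $1$, and a
partition $\seq{C_{k}}{k<\omega}$ of $P$ into universally measurable sets such
that $h_{n}\notin C_{k}C_{k}^{-1}\cup C_{k}^{-1}C_{k}$ for all $n,k<\omega$.
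\end{prop}

\begin{proof}
Let $\m$ be a medial measure. For $m\geq1$, let $F_{m}$ be the discrete free
group on $e_{0},\ldots,e_{m-1}$, whose elements we view as reduced words. Let
$P=\prod_{m\geq1}F_{m}$. Define $h_{n}\in P$ by $h_{n}(m)=e_{n}$ if $m>n$, and
$h_{n}(m)=1$ otherwise. Then $h_{n}\neq1$ and $h_{n}\to1$.

For $x\in P$, $n<\omega$ and $i\in\{1,-1\}$, let
\[
M(x,n,i)=\set{m>n}{\text{the first letter of }x(m)\text{ is }e_{n}^{i}}.
\]
For fixed $x$ these sets are pairwise disjoint, so at most two of them have
$\m$-measure at least $1/2$. Let $\ell(x)$ be the least $\ell\geq1$ such that
$\m(M(x,n,i))<1/2$ for all $n\geq\ell$ and both values of $i$. The maps
$x\mapsto M(x,n,i)\in2^{\omega}$ are continuous, so by Fact \ref{fac:um} the sets
\[
B_{\ell,w}=\set{x\in P}{\ell(x)=\ell\text{ and }x(\ell)=w}
\qquad(\ell\geq1,\ w\in F_{\ell})
\]
are universally measurable. They form a countable partition of $P$.

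We claim that $h_{n}\notin BB^{-1}$ for every set $B=B_{\ell,w}$ of this
partition. If not, there are $x,y\in B$ with $y=h_{n}x$. For each $m>n$, either
$x(m)$ begins with $e_{n}^{-1}$, or $y(m)=e_{n}x(m)$ begins with $e_{n}$. So
$M(x,n,-1)\cup M(y,n,1)$ is cofinite, and one of these two sets has $\m$-measure
at least $1/2$. Since $\ell(x)=\ell(y)=\ell$, it follows that $n<\ell$. But then
$w=y(\ell)=e_{n}x(\ell)=e_{n}w$, which is impossible.

Finally, let $\seq{C_{k}}{k<\omega}$ list the sets $B\cap(B')^{-1}$, where $B$
and $B'$ belong to the partition above. For such a set $C$ we have
$CC^{-1}\subseteq BB^{-1}$ and $C^{-1}C\subseteq B'(B')^{-1}$.
\end{proof}

\begin{thm}\label{thm:sharp}
Suppose that there is a medial measure. Then there is a Polish group $G$ with a
universally measurable, symmetric, countably syndetic subset $A$ containing $1$
such that $A^{3}$ is not a neighborhood of $1$.
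\end{thm}

\begin{proof}
Take $P$, $h_{n}$ and $C_{k}$ from Proposition \ref{prop:coloring}. Let
$G=P\times\Z$ and
\[
A=\{(1,0)\}\cup\bigcup_{k<\omega}\left(C_{k}\times\{2k+1\}\right)
\cup\bigcup_{k<\omega}\left(C_{k}^{-1}\times\{-2k-1\}\right).
\]
This set is universally measurable and symmetric. It projects onto $P$, so its
translates by the elements of $\{1\}\times\Z$ cover $G$.

Suppose that $(h_{n},0)$ is a product of three elements of $A$. Every element of
$A$ other than the identity has an odd second coordinate, and $h_{n}\neq1$. So
exactly two of the three factors differ from the identity, and their second
coordinates are $2k+1$ and $-2k-1$, in some order, for some $k$. Then
$h_{n}\in C_{k}C_{k}^{-1}\cup C_{k}^{-1}C_{k}$, a contradiction. Thus the
sequence $(h_{n},0)$ converges to the identity from outside $A^{3}$.
\end{proof}

So, if ZFC is consistent, $4$ is the least exponent for which ZFC proves
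($*{*}*$) uniformly. We do not know whether the hypothesis of Theorem
\ref{thm:sharp} can be dropped. It is consistent that there are no medial
measures \cite{Larson}, and by Pettis's theorem any set as in Theorem
\ref{thm:sharp} is a universally measurable set without the Baire property.

\begin{problem}
Is it consistent that $A^{3}$, or even $A^{2}$, is a neighborhood of $1$ for
every universally measurable, symmetric, countably syndetic subset $A$ of a
Polish group with $1\in A$?
\end{problem}

\end{document}
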